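\documentclass[a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathsf H}
\newcommand{\Dom}{\mathcal D}
\newcommand{\one}{\mathbf 1}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Fractional domains of point interaction Hamiltonians]{Fractional domains of point interaction Hamiltonians at all regularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the domains of the positive powers of the Laplacian with point interactions in $L^p(\R^d)$, $d=2,3$, in the full admissible range of $p$ and for finitely or infinitely many centres. One explicit Volterra operator maps the singular Sobolev space of order $s$ onto the classical one for all $s\in[0,2]$, with bounds that depend only on $d$ and $p$. From it we obtain the structure of these spaces at the transition regularities, the sharp dependence of their norms on the coupling constants, and their description for $s>2$.
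\end{abstract}

\maketitle

\section{Introduction}

A point interaction Hamiltonian is a self-adjoint operator on $L^2(\R^d)$ that agrees with $-\Delta$ away from a discrete set $Y$ of centres and is determined by a boundary condition at each of them. Since the work of Berezin and Faddeev \cite{BF}, such operators have served as solvable models for forces of very short range \cite{AGHH}. We consider $d=2,3$ and write $-\Delta_\alpha$ for the operator with coupling parameters $\alpha=(\alpha_y)_{y\in Y}$.

In nonlinear problems involving $-\Delta_\alpha$, the role of the Sobolev space $H^{s,p}(\R^d)$ is taken by the domain $H^{s,p}_\alpha(\R^d)$ of $(-\Delta_\alpha+\lambda)^{s/2}$ in $L^p(\R^d)$; see for instance \cite{MOS,GMS24,GR2,BNS}. To use this space one has to know what its elements look like and how its norm compares with classical ones.

For one centre, $d=3$, $p=2$ and $s\in(0,2)$, this was worked out by Georgiev, Michelangeli and Scandone \cite{GMS}. The space is $H^s$ for $s<\frac12$. It contains in addition a free multiple of the Green function for $\frac12<s<\frac32$, and for $s>\frac32$ that multiple is fixed by a boundary condition. The planar case was treated in \cite{GMS24}. Georgiev and Rastrelli \cite{GR1,GR2} extended the theory to $L^p$. The most general result we know of is \cite[Theorems 2.1--2.3]{GR2}. It covers one centre, all admissible $p$, and all $s\in[0,2]$ except the transition values
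\begin{equation}\label{eq:transitions}
s=\frac dp+2-d\qquad\text{and}\qquad s=\frac dp\,,
\end{equation}
which coincide when $d=2$. For $d=p=2$ the missing space is the form domain. For $d=3$, $p=2$, the two missing spaces are described in \cite[Propositions 8.1 and 8.2]{GMS} through auxiliary integrals coming from the resolvent, without an equivalence of norms.

Our first result, Theorem \ref{thm:iso}, has no exceptional values. It gives an explicit operator $T$, independent of $s$, $p$ and $\lambda$, such that
\[
\|(-\Delta_\alpha+\lambda)^{s/2}u\|_p\;\approx\;\|(-\Delta+\lambda)^{s/2}Tu\|_p\,,\qquad 0\leqslant s\leqslant 2\,,
\]
with constants that depend only on $d$ and $p$. It applies to every uniformly discrete set of centres with couplings bounded from below, and also to centres that accumulate, if the interactions are weak enough. Our second result, Theorem \ref{thm:structure}, gives the decomposition into regular and singular parts for every $s\in[0,2]$, including the values \eqref{eq:transitions}, with norm equivalences that are uniform in $\alpha$ and $Y$. Our third result, Theorem \ref{thm:higher}, deals with $s>2$.

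The operator $T$ comes from Jacobi's ground state substitution. On radial functions it is determined by $(Tu)'=\psi\,(u/\psi)'$, where $\psi$ is essentially the zero-energy solution that obeys the boundary condition. In the scale-invariant case it is a relative of the isometry ``identity minus Hardy operator'' of \cite{BHS}. We check directly that $T$ works for $s=0$ and $s=2$. We then interpolate by means of bounded imaginary powers, as Seeley \cite{Seeley} did for elliptic boundary problems. The condition that we find at $s=3/p$ is of the type introduced by Grisvard \cite{Grisvard}. For finitely many centres the wave operators also relate the two scales, on the absolutely continuous subspace, whenever they are bounded in $L^p$ \cite{DMSY,CMY}. We do not use them.

Section \ref{sec:setting} defines the operators and Section \ref{sec:results} states the results. Sections \ref{sec:resolvent}--\ref{sec:T} contain the preparatory material, and the proofs are completed in Section \ref{sec:proofs}. The Hardy inequalities used throughout are collected in an Appendix.

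\section{Laplacian with singular perturbations in two and three dimensions}\label{sec:setting}

We always assume
\begin{equation}\label{eq:p}
1<p<\infty\quad\text{if }d=2\,,\qquad \tfrac32<p<3\quad\text{if }d=3\,.
\end{equation}
We put $\nu:=\min\{\frac1p,\frac1{p'}\}$ if $d=2$ and $\nu:=1$ if $d=3$, so that
\begin{equation}\label{eq:nu}
0<\nu<\min\{d/p,\,d/p'\}\,.
\end{equation}
Unless stated otherwise, constants in $\lesssim$ and $\approx$ depend only on $d$ and $p$. We write $\langle f,h\rangle=\int fh$, $\omega=|\mathbb S^{d-1}|$, $\|F\|_{H^{s,p}}=\|(1-\Delta)^{s/2}F\|_p$, and $R_t=(-\Delta+t)^{-1}$. The Green function $G_t=R_t\delta_0$ satisfies $G_t=G_0-\theta(t)+o(1)$ at the origin, where
\[
\begin{array}{lll}
G_0(r)=-\frac{1}{2\pi}\ln r\,,\quad&\theta(t)=\frac1{2\pi}\big(\ln\frac{\sqrt t}{2}+\gamma\big)\quad&\text{if }d=2\,,\\[1ex]
G_0(r)=\frac1{4\pi r}\,,&\theta(t)=\frac{\sqrt t}{4\pi}&\text{if }d=3\,,
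\end{array}
\]
and $\gamma=0.577\ldots$ is Euler's constant.

Let $Y\subset\R^d$ be non-empty. To each $y\in Y$ attach a number $\alpha_y\in\R$ and an open ball $B_y$ of centre $y$ and radius $\rho_y$, and set
\begin{equation}\label{eq:psi}
\psi_y(r):=\alpha_y+G_0(r)+\frac{r^2}{2\omega\rho_y^d}\quad(0<r\leqslant\rho_y)\,,\qquad\beta_y:=\psi_y(\rho_y)\,.
\end{equation}
We call the configuration \emph{admissible} if the balls are pairwise disjoint and
\begin{equation}\label{eq:adm}
\bar\rho:=\sup_y\rho_y<\infty\,,\qquad\alpha_y+G_0(\rho_y)\geqslant0\quad\forall y\,,\qquad\Lambda:=\sup_y\frac1{\beta_y|B_y|}<\infty\,.
\end{equation}
This is assumed from now on. It implies
\begin{equation}\label{eq:beta}
\beta_y\geqslant\frac{\rho_y^{2-d}}{2\omega}\,,\qquad\beta_y^{-1}\lesssim\Lambda\rho_y^d\,.
\end{equation}
There are three main examples.
\begin{itemize}
\item[(a)] $Y$ is finite, or uniformly discrete with $\inf_y\alpha_y>-\infty$. Any small enough common radius will do.
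\item[(b)] All points of $Y$ are isolated, $\rho_y=\min\{1,\frac12\operatorname{dist}(y,Y\setminus\{y\})\}$, and $\alpha_y\geqslant c\rho_y^{-d}$. Then $\Lambda\lesssim1/c$. In particular $\Lambda$ stays bounded for $N$ centres at mutual distance $\gtrsim N^{-1/d}$ with $\alpha_y\gtrsim N$, which is the homogenisation scaling of \cite{FHT,CCF}.
\item[(c)] $d=3$, $Y=\{0\}$ and $\alpha\geqslant0$. Every radius $\rho$ is admissible, and $\Lambda\leqslant2\rho^{-2}$.
\end{itemize}

Our singular function is the screened Green function $g_y(x):=\psi_y(|x-y|)-\beta_y$ on $B_y$, extended by zero. It is non-negative, radially non-increasing, and $C^1$ away from $y$. For $\ell\in\{p,p'\}$,
\begin{equation}\label{eq:g}
-\Delta g_y=\delta_y-\frac{\one_{B_y}}{|B_y|}\,,\qquad g_y(x)\lesssim\frac{\rho_y^{2-d+\nu}}{|x-y|^{\nu}}\,,\qquad\|g_y\|_\ell\lesssim\rho_y^{2-d/\ell'}\,.
\end{equation}
Let $[F]_y$ denote the mean of $F$ over $B_y$. A function $\Phi\in H^{2,p}(\R^d)$ is continuous, and \eqref{eq:g} gives
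\begin{equation}\label{eq:green}
\begin{gathered}
\Phi(y)=[\Phi]_y+\langle g_y,-\Delta\Phi\rangle\,,\\
|\Phi(y)|\lesssim\rho_y^{-d/p}\big(\|\Phi\|_{L^p(B_y)}+\rho_y^2\|\Delta\Phi\|_{L^p(B_y)}\big)\,.
\end{gathered}
\end{equation}
The operator $\HH=-\Delta_\alpha$ in $L^p(\R^d)$ is defined by
\begin{equation}\label{eq:op}
\begin{split}
\Dom(\HH)&:=\Big\{u=\Phi+\sum_yq_yg_y\;\Big|\;\Phi\in H^{2,p}(\R^d),\ \Phi(y)=\beta_yq_y\ \ \forall y\Big\}\,,\\
\HH u&:=-\Delta\Phi-\sum_yq_y|B_y|^{-1}\one_{B_y}\,.
\end{split}
\end{equation}
Both series converge in $L^p$, by \eqref{eq:beta}--\eqref{eq:green}. The constraint in \eqref{eq:op} is the usual contact condition $u(x)=q_y\big(G_0(|x-y|)+\alpha_y\big)+o(1)$ as $x\to y$. If $v=\Psi+\sum q_y'g_y$ is in the domain in $L^{p'}$, then \eqref{eq:green} yields the symmetric expression
\begin{equation}\label{eq:sym}
\langle\HH u,v\rangle=\langle\nabla\Phi,\nabla\Psi\rangle+\sum_y\big((\beta_y-[g_y]_y)q_yq_y'-q_y[\Psi]_y-q_y'[\Phi]_y\big)\,.
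\end{equation}

Proposition \ref{prop:res} provides a constant $C_0=C_0(d,p)\geqslant1$ such that $\|(\HH+t)^{-1}\|\lesssim t^{-1}$ for all $t\geqslant C_0\Lambda$. In particular $\HH$ is self-adjoint and bounded from below when $p=2$. For $\lambda\geqslant C_0\Lambda$ and $s\geqslant0$ we can therefore define
\[
H^{s,p}_\alpha(\R^d):=\Dom\big((\HH+\lambda)^{s/2}\big)\,,\qquad\|u\|_{H^{s,p}_\alpha}:=\|(\HH+\lambda)^{s/2}u\|_p\,.
\]
As a set, this space does not depend on $\lambda$ \cite[Proposition 3.1.9]{Haase}.

When $\inf_y\rho_y>0$, \eqref{eq:op} can be rewritten in a more familiar form. For $q\in\ell^p(Y)$ put
\[
\mathcal Gq:=\sum_yq_yG_\lambda(\cdot-y)\,,\qquad(\Gamma q)_y:=(\alpha_y+\theta(\lambda))q_y-\sum_{y'\neq y}G_\lambda(y-y')q_{y'}\,.
\]
The map
\begin{equation}\label{eq:V}
q\;\longmapsto\;\mathcal Gq-\sum_yq_yg_y=R_\lambda\sum_yq_y\big(|B_y|^{-1}\one_{B_y}-\lambda g_y\big)
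\end{equation}
is bounded from $\ell^p(Y)$ to $H^{2,p}$, and its value at $y$ is $\beta_yq_y-(\Gamma q)_y$. Hence
\begin{equation}\label{eq:standard}
\begin{gathered}
\Dom(\HH)=\{F+\mathcal Gq\;|\;F\in H^{2,p},\ q\in\ell^p(Y),\ F|_Y=\Gamma q\}\,,\\
(\HH+\lambda)(F+\mathcal Gq)=(-\Delta+\lambda)F\,.
\end{gathered}
\end{equation}
This is the standard operator of \cite{AGHH,GMS,GR2}, and it does not depend on the radii.

Last, we fix some radial notation. Let $M_yF(r)$ be the mean of $F$ over the sphere $|x-y|=r$. We work with families $v=(v_y)_{y\in Y}$ of functions of $r\in(0,\rho_y)$. Such a family is identified with the function that equals $v_y(|x-y|)$ on $B_y$ and vanishes outside the balls. We put
\[
D:=r\frac{\ud}{\ud r}\,,\qquad (Jv)_y(r):=\int_r^{\rho_y}v_y(\tau)\,\frac{\ud\tau}{\tau}\,,\qquad\|v\|_{(\sigma)}^p:=\sum_y\int_0^{\rho_y}|r^{-\sigma}v_y(r)|^p\,\frac{\ud r}{r}\,.
\]
Thus $DJv=-v$, $\|v\|_p\approx\|v\|_{(-d/p)}$, and $\|MF\|_{(-d/p)}\lesssim\|F\|_p$.

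\section{The fractional singular Laplacian: main results}\label{sec:results}

Define $T$ and $S$ to be the identity outside the balls. For $x\in B_y$ and $r=|x-y|$, set
\begin{equation}\label{eq:TS}
\begin{split}
Tu(x)&:=u(x)+\int_r^{\rho_y}\frac{\psi_y'(\tau)}{\psi_y(\tau)}\,M_yu(\tau)\,\ud\tau\,,\\
SF(x)&:=F(x)-\psi_y(r)\int_r^{\rho_y}\frac{\psi_y'(\tau)}{\psi_y(\tau)^2}\,M_yF(\tau)\,\ud\tau\,.
\end{split}
\end{equation}

\begin{theorem}\label{thm:iso}
Assume \eqref{eq:p} and \eqref{eq:adm}, and let $\lambda\geqslant C_0\Lambda$. For every $s\in[0,2]$ the operator $T$ is a bijection of $H^{s,p}_\alpha(\R^d)$ onto $H^{s,p}(\R^d)$ with inverse $S$, and
\begin{equation}\label{eq:main}
\|(-\Delta_\alpha+\lambda)^{s/2}u\|_p\;\approx\;\|(-\Delta+\lambda)^{s/2}Tu\|_p\,.
\end{equation}
The constants depend only on $d$ and $p$.
\end{theorem}

In the setting of \cite{GMS} the radius can be sent to infinity, and one obtains the homogeneous norms too.

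\begin{corollary}\label{cor:hom}
Let $d=3$, $Y=\{0\}$, $\alpha\geqslant0$ and $\frac32<p<3$. For every $s\in[0,2]$ the operator
\[
T_\infty u(x):=u(x)-\frac1{4\pi}\int_{|z|>|x|}\frac{u(z)\,\ud z}{|z|^3\,(1+4\pi\alpha|z|)}
\]
is a bijection of $H^{s,p}_\alpha(\R^3)$ onto $H^{s,p}(\R^3)$. With $T_\infty$ in place of $T$, \eqref{eq:main} holds for all $\lambda\geqslant0$, with constants depending only on $p$.
\end{corollary}

The next result describes the elements of the spaces. Items (i) and (v), and item (iii) for $d=3$, extend the three known regimes to many centres. Items (ii) and (iv), and item (iii) for $d=2$, are the transitions.

\begin{theorem}\label{thm:structure}
Assume \eqref{eq:p} and \eqref{eq:adm}, and let $\lambda\geqslant C_0\Lambda$ and $s\in[0,2]$. The following holds with constants that depend only on $d,p,s,\lambda$ and $\bar\rho$.
\begin{itemize}
\item[(i)] If $s<\frac dp+2-d$, then $H^{s,p}_\alpha=H^{s,p}$ and $\|u\|_{H^{s,p}_\alpha}\approx\|u\|_{H^{s,p}}$.
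\item[(ii)] If $d=3$ and $s=\frac3p-1$, then $H^{s,p}_\alpha$ consists of the functions
\[
u(x)=\Phi(x)+\sum_yc_y(|x-y|)\,g_y(x)
\]
with $\Phi\in H^{s,p}$, $c_y$ locally absolutely continuous on $(0,\rho_y]$, and
\[
\|c\|_*^p:=\sum_y\int_0^{\rho_y}\Big(|rc_y'(r)|^p+\Big|\frac{\beta_yr}{1+\beta_yr}\,c_y(r)\Big|^p\Big)\frac{\ud r}r<\infty\,.
\]
Moreover $\|u\|_{H^{s,p}_\alpha}\approx\inf(\|\Phi\|_{H^{s,p}}+\|c\|_*)$, the infimum being taken over all such decompositions.
\end{itemize}
In the remaining cases every $u\in H^{s,p}_\alpha$ has a unique decomposition
\begin{equation}\label{eq:dec}
u=\Phi+\sum_yq_yg_y\,,\qquad\Phi\in H^{s,p},\quad q_y\in\C\,.
\end{equation}
\begin{itemize}
\item[(iii)] Let $d=3$, $\frac3p-1<s<\frac3p$ and $\kappa:=s+1-\frac3p$, or let $d=2$, $s=\frac2p$ and $\kappa:=\frac1p$. A function \eqref{eq:dec} belongs to $H^{s,p}_\alpha$ if and only if the right-hand side of
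\[
\|u\|^p_{H^{s,p}_\alpha}\approx\|\Phi\|^p_{H^{s,p}}+\sum_y\beta_y^{\kappa p}\,\big|q_y-\beta_y^{-1}[\Phi]_y\big|^p
\]
is finite, and then this equivalence holds.
\item[(iv)] If $d=3$ and $s=\frac3p$, the same is true with
\[
\|u\|^p_{H^{s,p}_\alpha}\approx\|\Phi\|^p_{H^{s,p}}+\sum_y\int_0^{\rho_y}\Big|\frac{M_y\Phi(r)-\beta_yq_y}{1+\beta_yr}\Big|^p\,\frac{\ud r}r\,.
\]
\item[(v)] If $s>\frac dp$, a function \eqref{eq:dec} belongs to $H^{s,p}_\alpha$ if and only if $\Phi(y)=\beta_yq_y$ for all $y$, and then $\|u\|_{H^{s,p}_\alpha}\approx\|\Phi\|_{H^{s,p}}$.
\end{itemize}
\end{theorem}

Thus at the lower three-dimensional transition the charge may vary slowly with the distance from the centre. At the upper one the contact condition holds in an integral sense. In two dimensions the charges at the transition are free.

If $\inf_y\rho_y>0$, the term $\beta_y^{-1}[\Phi]_y$ in (iii) can be dropped, because $\kappa<1$. The constants then depend also on $\inf_y\rho_y$. For one centre we obtain the following.

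\begin{corollary}\label{cor:one}
Let $Y=\{0\}$ and assume \eqref{eq:p}.
\begin{itemize}
\item[(i)] $H^{2/p,\,p}_\alpha(\R^2)=H^{2/p,\,p}(\R^2)\dotplus\operatorname{span}\{G_\lambda\}$.
\item[(ii)] $H^{3/p-1,\,p}_\alpha(\R^3)$ consists of the functions $F+c(|x|)g_0$ with $F\in H^{3/p-1,\,p}$ and $\int_0^{\rho_0}|rc'(r)|^p\,\frac{\ud r}r<\infty$.
\item[(iii)] $H^{3/p,\,p}_\alpha(\R^3)$ consists of the functions $F+qG_\lambda$ with $F\in H^{3/p,\,p}$ and
\[
\int_0^1\Big|M_0F(r)-\Big(\alpha+\frac{\sqrt\lambda}{4\pi}\Big)q\Big|^p\,\frac{\ud r}r<\infty\,.
\]
\item[(iv)] If $d=3$, $\lambda>0$ and $\frac3p-1<s<\frac3p$, then, uniformly in $\alpha\geqslant0$,
\[
\|F+qG_\lambda\|_{H^{s,p}_\alpha}\approx\|F\|_{H^{s,p}}+(1+\alpha)^{s+1-\frac3p}\,|q|\,,
\]
with constants depending on $p$, $s$ and $\lambda$.
\end{itemize}
\end{corollary}

For $p=2$ the weight in (iv) is $(1+\alpha)^{s-1/2}$. The weight $1+\alpha$ of \cite[Theorem 3.2(ii)]{GMS} therefore gives an equivalent norm for each fixed $\alpha$, but not uniformly in $\alpha$.

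Higher regularities reduce to the range just described.

\begin{theorem}\label{thm:higher}
Assume \eqref{eq:p} and \eqref{eq:adm}. Let $\lambda\geqslant C_0\Lambda$ and $s=2n+s_0$, with $n\geqslant1$ an integer and $s_0\in[0,2)$. Then $T(\HH+\lambda)^n$ is an isomorphism of $H^{s,p}_\alpha$ onto $H^{s_0,p}$. If $\inf_y\rho_y>0$, then $H^{s,p}_\alpha$ consists of the functions
\[
u=R_\lambda^nv+\sum_{j=0}^{n-1}R_\lambda^j\,\mathcal Gq^{(j)}\,,\qquad v\in H^{s_0,p}_\alpha\,,
\]
where $q^{(n-1)},\dots,q^{(0)}\in\ell^p(Y)$ are uniquely determined by $v$ through
\[
\Gamma q^{(j)}=\Big(R_\lambda^{n-j}v+\sum_{i=j+1}^{n-1}R_\lambda^{i-j}\,\mathcal Gq^{(i)}\Big)\Big|_Y\,.
\]
Moreover $\|u\|_{H^{s,p}_\alpha}=\|v\|_{H^{s_0,p}_\alpha}$.
\end{theorem}

Here $v$ is described by Theorem \ref{thm:structure}, and $R_\lambda^n$ turns its regular part into an element of $H^{s,p}$. So the new singularities $R_\lambda^nG_\lambda(\cdot-y)$ enter at $s=2n+\frac dp+2-d$, and their coefficients become constrained at $s=2n+\frac dp$.

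\begin{remark}
The range \eqref{eq:p} cannot be enlarged. For one centre, $(\HH+t)^{-1}-R_t$ is a non-zero multiple of $\langle G_t,\cdot\rangle G_t$, which is bounded in $L^p$ only if $G_t\in L^p\cap L^{p'}$; see also \cite{CC}.

The condition $\lambda\geqslant C_0\Lambda$ is sharp up to the value of $C_0$. Take $Y=2\rho\mathbb Z^d$ with equal radii $\rho$ and equal couplings, and $\Phi=\phi(\cdot/L)$ with $0\neq\phi\in C_0^\infty$ real. As $L\to\infty$, \eqref{eq:sym} gives $\langle\HH u,u\rangle\leqslant-\sum_y\Phi(y)^2/\beta_y+o(L^d)$, while $\|u\|_2^2\lesssim\|\Phi\|_2^2$. Hence the $L^2$ spectrum reaches down to $-c\Lambda$, with $c=c(d)>0$. We make no claim about configurations that violate \eqref{eq:adm} for every choice of radii.
\end{remark}

\section{Resolvent and imaginary powers}\label{sec:resolvent}

We construct the resolvent from a parametrix that decouples the centres. Fix $\chi\in C^\infty([0,\infty);[0,1])$, equal to $1$ on $[0,\frac12]$ and to $0$ on $[\frac34,\infty)$. For $t=k^2$, $k>0$, define
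\[
\big(g_{y,t},\,\beta_y(t)\big):=
\begin{cases}
(g_y,\ \beta_y)&\text{if }k\rho_y\leqslant2\,,\\
\big(\chi(|\cdot-y|/\rho_y)\,G_t(\cdot-y),\ \alpha_y+\theta(t)\big)&\text{if }k\rho_y>2\,,
\end{cases}
\]
and
\[
Z_tf:=\sum_y\beta_y(t)^{-1}\langle g_{y,t},f\rangle\,g_{y,t}\,.
\]

\begin{proposition}\label{prop:res}
There is $C_0=C_0(d,p)\geqslant1$ such that, for $t\geqslant C_0\Lambda$, the map $\HH+t:\Dom(\HH)\to L^p$ is bijective and
\begin{equation}\label{eq:res}
\|(\HH+t)^{-1}\|\lesssim t^{-1}\,,\qquad\|(\HH+t)^{-1}-R_t-Z_t\|\lesssim\Lambda t^{-2}\,.
\end{equation}
\end{proposition}

\begin{proof}
If $k\rho_y>2$, the difference $\beta_y(t)-\beta_y$ equals $\frac1{4\pi}(k-\frac3{2\rho_y})$ for $d=3$, and $\frac1{2\pi}(\ln\frac{k\rho_y}2+\gamma-\frac12)$ for $d=2$. Together with \eqref{eq:beta} and \eqref{eq:g}, this gives in all cases
\begin{equation}\label{eq:gt}
\beta_y(t)\geqslant\beta_y\,,\qquad\beta_y(t)\gtrsim k^{d-2}\,,\qquad0\leqslant g_{y,t}(x)\lesssim k^{d-2}\,W(k|x-y|)\,,
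\end{equation}
where $W(r):=r^{-\nu}e^{-r/2}$.

Write $(-\Delta+t)g_{y,t}=\delta_y+\eta_{y,t}$. If $k\rho_y\leqslant2$, then $\eta_{y,t}=tg_y-|B_y|^{-1}\one_{B_y}$. Otherwise $\eta_{y,t}$ is supported where $\frac12\rho_y\leqslant|x-y|\leqslant\frac34\rho_y$, and is bounded by $C\rho_y^{-d}(k\rho_y)^{d-1}e^{-k\rho_y/2}$. Therefore, for $\ell\in\{p,p'\}$,
\[
\|g_{y,t}\|_\ell\lesssim k^{d/\ell'-2}\,,\qquad\|\eta_{y,t}\|_\ell\lesssim\rho_y^{-d/\ell'}e^{-k\rho_y/4}\,.
\]
If $a_y,b_y$ are supported in $\overline{B_y}$, the operator $f\mapsto\sum_y\beta_y(t)^{-1}\langle a_y,f\rangle b_y$ has norm at most $\sup_y\beta_y(t)^{-1}\|a_y\|_{p'}\|b_y\|_p$ in $L^p$. By \eqref{eq:beta} and \eqref{eq:gt}, up to a constant this norm is at most
\begin{equation}\label{eq:blocks}
t^{-1}\ \text{ for }(a,b)=(g,g)\,,\qquad\Lambda t^{-1}\ \text{ for }(g,\eta),\,(\eta,g)\,,\qquad\Lambda\ \text{ for }(\eta,\eta)\,.
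\end{equation}

For $f\in L^p$ let $F:=R_tf$, $q_y:=F(y)/\beta_y(t)$, and $P_tf:=F+\sum_yq_yg_{y,t}$. The function $g_{y,t}-g_y$ belongs to $H^{2,p}$ and takes the value $\beta_y-\beta_y(t)$ at $y$. It vanishes unless $2/k<\rho_y\leqslant\bar\rho$. For fixed $t$ its norm is thus bounded in $y$, and by \eqref{eq:green} the values of an $H^{2,p}$ function at the centres concerned are $p$-summable. It follows that $\Phi:=F+\sum_yq_y(g_{y,t}-g_y)$ is in $H^{2,p}$ and satisfies $\Phi(y)=\beta_yq_y$. In the same way $F$ is recovered from any $\Phi\in H^{2,p}$, using $q_y=\Phi(y)/\beta_y$. So $P_t$ is a bijection of $L^p$ onto $\Dom(\HH)$, and by \eqref{eq:op}
\[
(\HH+t)P_t=1+E_t\,,\qquad E_tf:=\sum_yq_y\eta_{y,t}\,.
\]
Now $F(y)=\langle g_{y,t},f\rangle-\langle\eta_{y,t},R_tf\rangle$ and $\|R_t\|\leqslant t^{-1}$. Hence \eqref{eq:blocks} gives
\[
\|E_t\|\lesssim\Lambda t^{-1}\,,\qquad\|Z_t\|\lesssim t^{-1}\,,\qquad\|P_t-R_t-Z_t\|\lesssim\Lambda t^{-2}\,.
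\]
Choose $C_0$ so that $\|E_t\|\leqslant\frac12$ for $t\geqslant C_0\Lambda$. Then $(\HH+t)^{-1}=P_t(1+E_t)^{-1}$, and \eqref{eq:res} follows.
\end{proof}

For $\lambda\geqslant C_0\Lambda$ put $A:=\lambda^{-1}(\HH+\lambda)$ and $A_0:=\lambda^{-1}(-\Delta+\lambda)$. Then $\|(A+\tau)^{-1}\|\lesssim(1+\tau)^{-1}$ for $\tau\geqslant0$. Since $L^p$ is reflexive, $A$ is densely defined \cite[Proposition 2.1.1]{Haase}. We give $\Dom(A)$ the norm $\|Au\|_p$.

\begin{proposition}\label{prop:bip}
One has $\|A^{\ii\xi}\|\lesssim e^{\pi|\xi|}$ for $\xi\in\R$. For $0<\vartheta<1$, the complex interpolation space $[L^p,\Dom(A)]_\vartheta$ equals $\Dom(A^\vartheta)$, and its norm is $\approx\|A^\vartheta u\|_p$. The same holds for $A_0$.
\end{proposition}

\begin{proof}
Let $0<\operatorname{Re}z\leqslant\frac12$. By scaling and Mikhlin's theorem, $\|A_0^{-z}\|\lesssim(1+|z|)^d$. Moreover
\[
A^{-z}-A_0^{-z}=\frac{\sin\pi z}\pi\int_0^\infty\tau^{-z}\big((A+\tau)^{-1}-(A_0+\tau)^{-1}\big)\,\ud\tau\,.
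\]
The integral over $(0,1)$ has norm $\lesssim1$. On $(1,\infty)$ we use $|\tau^{-z}|\leqslant1$, substitute $t=\lambda(1+\tau)$, and apply \eqref{eq:res}. The remainder contributes at most $C\int_\lambda^\infty\Lambda t^{-2}\,\ud t\lesssim1$.

The kernel of $Z_t$ vanishes outside $\bigcup_yB_y\times B_y$. Let $r$ and $r'$ be the distances of its two arguments from $y$. By \eqref{eq:gt}, its integral over $t>0$ is bounded by a constant times
\[
\int_0^\infty k^{d-1}W(kr)W(kr')\,\ud k\;\approx\;(rr')^{-\nu}(r+r')^{2\nu-d}\,.
\]
The operator with this kernel is dominated on $B_y$ by
\[
f\;\longmapsto\;r^{\nu-d}\int_0^r\tau^{d-\nu}M_y|f|(\tau)\,\frac{\ud\tau}\tau+r^{-\nu}\int_r^{\rho_y}\tau^\nu M_y|f|(\tau)\,\frac{\ud\tau}\tau\,.
\]
This is bounded in $L^p$ by \eqref{eq:nu}, \eqref{eq:H1} and \eqref{eq:H2}. So $\|A^{-z}\|\lesssim e^{\pi|\operatorname{Im}z|}$. Letting $\operatorname{Re}z\downarrow0$ on the dense set $\Dom(A)$ proves the first claim.

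For a positive operator with bounded imaginary powers, $[L^p,\Dom(A)]_\vartheta=\Dom(A^\vartheta)$ by \cite[Theorem 1.15.3]{Triebel}. The constants depend only on the bound for $A^{\ii\xi}$. Indeed, one inequality follows by using $e^{(z-\vartheta)^2}A^{\vartheta-z}u$, $u\in\Dom(A)$, as an interpolating function. The other follows from the maximum principle for $e^{(z-\vartheta)^2}A^zf(z)$, with $f$ a $\Dom(A)$-valued interpolating function.
\end{proof}

\section{Regularity of spherical means}\label{sec:means}

From now on we drop the index $y$, and we write
\[
\sigma:=s-d/p\,.
\]
We shall use that the spaces $H^{s,p}$ form a complex interpolation scale, and that so do the weighted spaces with norms $\|\cdot\|_{(\sigma)}$ \cite[Theorems 6.4.5 and 5.5.3]{BL}.

Let $NF(r):=d\,r^{-d}\int_0^r\tau^dMF(\tau)\frac{\ud\tau}\tau$ be the mean of $F$ over the ball of radius $r$ about the centre. Put
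\begin{equation}\label{eq:zeta}
\zeta_F:=DNF=d\,(MF-NF)\,,\qquad\text{so that}\qquad MF=[F]+d^{-1}\zeta_F-J\zeta_F\,.
\end{equation}

\begin{lemma}\label{lem:analysis}
For $F\in H^{s,p}$,
\[
\|\zeta_F\|_{(\sigma)}\lesssim\|F\|_{H^{s,p}}\quad(0\leqslant s\leqslant2)\,,\qquad\|DMF\|_{(\sigma)}\lesssim\|F\|_{H^{s,p}}\quad(1\leqslant s\leqslant2)\,.
\]
For $s=2$ the right-hand sides can be replaced by $\|\Delta F\|_p$.
\end{lemma}

\begin{proof}
For $s=0$, \eqref{eq:H1} gives $\|NF\|_{(-d/p)}\lesssim\|MF\|_{(-d/p)}\lesssim\|F\|_p$. For $s=1$ we use $|DMF|\leqslant rM|\nabla F|$. For $s=2$ we apply \eqref{eq:H1} to
\[
DMF(r)=r^{2-d}\int_0^r\tau^dM\Delta F(\tau)\,\frac{\ud\tau}\tau\,,\qquad\zeta_F(r)=d\,r^{-d}\int_0^r\tau^dDMF(\tau)\,\frac{\ud\tau}\tau\,.
\]
The other cases follow by interpolation.
\end{proof}

\begin{lemma}\label{lem:synthesis}
With constants that may depend also on $\bar\rho$, the following holds.
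\begin{itemize}
\item[(i)] If $0\leqslant s\leqslant1$, then $\|Jv\|_{H^{s,p}}\lesssim\|v\|_{(\sigma)}$.
\item[(ii)] If $1<s\leqslant2$, $v$ is locally absolutely continuous on $(0,\rho]$, and $v(\rho)=0$, then $\|Jv\|_{H^{s,p}}\lesssim\|v\|_{(\sigma)}+\|Dv\|_{(\sigma)}$.
\end{itemize}
For $s=2$ the bound in {\rm(ii)} holds for $\|\Delta Jv\|_p$ with a constant independent of $\bar\rho$.
\end{lemma}

\begin{proof}
By density we may assume that $v$ has finitely many non-zero components, each vanishing near $r=0$. By \eqref{eq:H2},
\[
\|Jv\|_p\lesssim\|v\|_{(-d/p)}\leqslant\bar\rho^{\,j}\,\|v\|_{(j-d/p)}\,,\qquad j=0,1,2\,.
\]
Also $|\nabla Jv|=|v|/r$. In case (ii), $Jv$ is $C^1$ across $r=\rho$ and $\Delta Jv=-r^{-2}(Dv+(d-2)v)$. This proves the cases $s=0,1,2$.

For other $s$ consider the analytic function $z\mapsto e^{(z-s)^2}J(r^{z-s}v)$. We take the strip $0\leqslant\operatorname{Re}z\leqslant1$ in case (i), and $0\leqslant\operatorname{Re}z\leqslant2$ in case (ii). On the line $\operatorname{Re}z=j$,
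\[
\|r^{z-s}v\|_{(j-d/p)}=\|v\|_{(\sigma)}\,,\qquad\|D(r^{z-s}v)\|_{(j-d/p)}\leqslant|z-s|\,\|v\|_{(\sigma)}+\|Dv\|_{(\sigma)}\,.
\]
The claim follows by complex interpolation.
\end{proof}

\section{The map $T$ and the operator domain}\label{sec:T}

Introduce the weights
\[
\mu:=\frac{r^{2-d}}\psi\,,\qquad m:=-\frac{D\psi}\psi=\frac{1-(r/\rho)^d}\omega\,\mu\,.
\]
The number $\beta+G_0(r)-G_0(\rho)-\psi(r)$ lies in $[0,\beta]$, and $\psi\geqslant\beta$. Hence $\psi\approx\beta+G_0(r)-G_0(\rho)$, and by \eqref{eq:beta}
\begin{equation}\label{eq:mu}
\mu\approx\frac1{\beta+\ln(\rho/r)}\quad(d=2)\,,\qquad\mu\approx\frac1{1+\beta r}\quad(d=3)\,.
\end{equation}
Since $D\mu=(2-d+m)\mu$, we get
\begin{equation}\label{eq:m}
m+|Dm|\lesssim\mu\lesssim1\,,\qquad m(\rho)=0\,,\qquad1\leqslant\frac{\psi(r)}{\psi(\tau)}\lesssim\Big(\frac\tau r\Big)^{\nu}\quad(r\leqslant\tau\leqslant\rho)\,.
\end{equation}
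In this notation
\[
Tu=u-J(mMu)\,,\qquad SF=F+\psi\,J(mMF/\psi)\,.
\]
Both operators act on the class $\mathcal L$ of measurable functions that are integrable on every shell $\varepsilon<|x-y|<\rho_y$, $\varepsilon>0$.

\begin{lemma}\label{lem:Lp}
$T$ and $S$ are inverse to each other on $\mathcal L$, and their norms in $L^p$ are $\lesssim1$.
\end{lemma}

\begin{proof}
The function $w:=SF-F$ satisfies $Dw=-m(MF+w)=-mMSF$ and $w(\rho)=0$. So $w=J(mMSF)$, that is, $TSF=F$. If $Tu=0$, then $u$ vanishes outside the balls and is radial in each of them, with $Du=-mu$ and $u(\rho)=0$. So $u=0$. Finally, by \eqref{eq:m},
\[
|Tu-u|\lesssim J|Mu|\,,\qquad|SF-F|\lesssim r^{-\nu}\int_r^\rho\tau^\nu|MF|\,\frac{\ud\tau}\tau\,,
\]
and \eqref{eq:H2} applies because $\nu<d/p$.
\end{proof}

Let $u=\Phi+qg$, with $\Phi\in\mathcal L$ and arbitrary constants $q=(q_y)$. We measure the failure of the contact condition by
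\begin{equation}\label{eq:h}
h:=M\Phi-\beta q=Mu-q\psi\,.
\end{equation}
Since $g=J(m\psi)$, we have the basic identity
\begin{equation}\label{eq:key}
Tu=\Phi-J(mh)\,.
\end{equation}
If one of $M\Phi$ and $MTu$ is locally absolutely continuous, then so is the other, and
\begin{equation}\label{eq:Dh}
Dh=DM\Phi=DMTu-mh\,.
\end{equation}

\begin{lemma}\label{lem:transfer}
Let $s\in[0,2]$ and suppose $\|\mu h\|_{(\sigma)}<\infty$. Then $\Phi\in H^{s,p}$ if and only if $Tu\in H^{s,p}$. With constants depending also on $\bar\rho$,
\[
\|Tu\|_{H^{s,p}}+\|\mu h\|_{(\sigma)}\approx\|\Phi\|_{H^{s,p}}+\|\mu h\|_{(\sigma)}\,.
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:synthesis} to $v=mh$ in \eqref{eq:key}. We have $|v|\lesssim\mu|h|$, which suffices for $s\leqslant1$. For $s>1$ we have $v(\rho)=0$. By \eqref{eq:m} and \eqref{eq:Dh}, $|Dv|$ is bounded by a constant times either $\mu|h|+|DM\Phi|$ or $\mu|h|+|DMTu|$. Lemma \ref{lem:analysis} concludes the proof.
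\end{proof}

\begin{proposition}\label{prop:domain}
$T$ maps $\Dom(\HH)$ onto $H^{2,p}$. For $\lambda\geqslant C_0\Lambda$,
\[
\|(\HH+\lambda)u\|_p\approx\|(-\Delta+\lambda)Tu\|_p\,.
\]
\end{proposition}

\begin{proof}
Here $\sigma=2-d/p>0$. Let $u=\Phi+qg\in\Dom(\HH)$. Then $h=\int_0^rDM\Phi\,\frac{\ud\tau}\tau$. By Lemma \ref{lem:analysis} and \eqref{eq:H1}, $\|h\|_{(\sigma)}+\|Dh\|_{(\sigma)}\lesssim\|\Delta\Phi\|_p$. Now \eqref{eq:key}, \eqref{eq:m} and Lemma \ref{lem:synthesis} give $Tu\in H^{2,p}$ and $\|\Delta Tu\|_p\lesssim\|\Delta\Phi\|_p$.

Conversely, let $F\in H^{2,p}$ and $u:=SF$, and define
\[
h(r):=\psi(r)\int_0^r\frac{DMF(\tau)}{\psi(\tau)}\,\frac{\ud\tau}\tau\,.
\]
Then $|h|\leqslant\int_0^r|DMF|\frac{\ud\tau}\tau$ and $Dh=DMF-mh$. So $h(0^+)=0$ and $\|h\|_{(\sigma)}+\|Dh\|_{(\sigma)}\lesssim\|\Delta F\|_p$. The function $Mu$ solves the same differential equation as $h$. Hence $Mu-h=q\psi$ for some constants $q$, and \eqref{eq:h} holds with $\Phi:=u-qg$. By \eqref{eq:key} and Lemma \ref{lem:synthesis}, $\Phi=F+J(mh)\in H^{2,p}$ and $\|\Delta\Phi\|_p\lesssim\|\Delta F\|_p$. Since $h(0^+)=0$, we have $\Phi(y)=\beta q$. Thus $u\in\Dom(\HH)$.

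It remains to compare $\Delta\Phi$ with $\HH u$. By \eqref{eq:green} and \eqref{eq:op},
\[
(\beta+[g])\,q=[u]+\langle g,-\Delta\Phi\rangle\,,\qquad\beta q=[u]+\langle g,\HH u\rangle\,.
\]
Let $w$ be either $\Delta\Phi$ or $\HH u$. Using \eqref{eq:beta} and \eqref{eq:g} we obtain
\[
\|\HH u+\Delta\Phi\|_{L^p(B)}=|q|\,|B|^{-1/p'}\lesssim\Lambda\|u\|_{L^p(B)}+\|w\|_{L^p(B)}\,.
\]
We sum the $p$-th powers over the balls and use $\lambda\geqslant\Lambda$ and Lemma \ref{lem:Lp}. This gives
\[
\|\HH u\|_p+\lambda\|u\|_p\approx\|\Delta\Phi\|_p+\lambda\|u\|_p\approx\|\Delta Tu\|_p+\lambda\|Tu\|_p\,.
\]
By the resolvent bounds, the outer expressions are comparable to $\|(\HH+\lambda)u\|_p$ and $\|(-\Delta+\lambda)Tu\|_p$, respectively.
\end{proof}

\section{Proofs of the main results and transition behaviours}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:iso}]
Lemma \ref{lem:Lp} and Proposition \ref{prop:domain} are the cases $s=0$ and $s=2$. They say that $T$ and $S$ are mutually inverse maps between the couples $(L^p,\Dom(A))$ and $(L^p,\Dom(A_0))$, with norms $\lesssim1$. Interpolate, and use Proposition \ref{prop:bip} with $\vartheta=s/2$.
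\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:hom}]
Fix $\lambda>0$. The operator $\HH$ does not depend on the radius $\rho$, and Theorem \ref{thm:iso} applies whenever $\rho^2\geqslant2C_0/\lambda$. As $\rho\to\infty$, we have $\psi\to\alpha+\frac1{4\pi r}$ and $m\to(1+4\pi\alpha r)^{-1}$ pointwise. By the pointwise bounds in Lemma \ref{lem:Lp} and dominated convergence, $T$ converges strongly in $L^p$ to $T_\infty$, and $S$ converges strongly to an operator $S_\infty$. Necessarily $S_\infty=T_\infty^{-1}$.

Closed balls of $H^{s,p}$ and of $H^{s,p}_\alpha$ are closed in $L^p$, by reflexivity. So the bounds for $T$ and $S$ pass to the limit. For $\lambda=0$, note that \eqref{eq:res} makes $\HH$ sectorial. Hence $(\HH+\lambda)^{s/2}u\to\HH^{s/2}u$ as $\lambda\downarrow0$ for $u\in H^{s,p}_\alpha$ \cite[Proposition 3.1.9]{Haase}, and likewise for $-\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
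Constants may now depend on $d,p,s,\lambda,\bar\rho$, and $\|\cdot\|$ denotes the norm of $H^{s,p}$. By Theorem \ref{thm:iso} and Lemma \ref{lem:Lp}, a function $u\in\mathcal L$ belongs to $H^{s,p}_\alpha$ exactly when $Tu\in H^{s,p}$, and then $\|u\|_{H^{s,p}_\alpha}\approx\|Tu\|$.

\emph{Preliminary bounds.} For $F\in H^{s,p}$ we claim that
\begin{align}
\|\mu\,(MF-[F])\|_{(\sigma)}&\lesssim\|F\|&&\text{if }\sigma<0,\text{ or if }d=2\text{ and }\sigma=0\,,\label{eq:b1}\\
\|r^{2-d}\beta^{-1}[F]\|_{(\sigma)}&\lesssim\|F\|_p&&\text{if }\sigma<2-d\,,\label{eq:b2}\\
\|\mu\,[F]\|_{(-1)}&\lesssim\|F\|_p&&\text{if }d=3\,.\label{eq:b3}
\end{align}
The first bound follows from \eqref{eq:zeta}, Lemma \ref{lem:analysis}, and \eqref{eq:H2} or \eqref{eq:H3}. For the others we use $\beta^{-1}\lesssim\rho^d$ and $\sum\rho^d|[F]|^p\lesssim\|F\|_p^p$. The $p$-th power of the left-hand side of \eqref{eq:b2} is $\lesssim\sum\rho^{(2-\sigma)p}|[F]|^p$, and $(2-\sigma)p\geqslant d$. In \eqref{eq:b3} we have $r\mu\lesssim(r/\beta)^{1/2}$. This leads to $\sum\rho^{2p}|[F]|^p$, and $2p>3$.

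Since $\mu\leqslant r^{2-d}\beta^{-1}$, these bounds and Lemma \ref{lem:transfer} with $q=0$ give
\begin{equation}\label{eq:Tbounded}
\|T\Phi\|\lesssim\|\Phi\|\qquad\text{in cases (i) and (ii).}
\end{equation}

\emph{The charge at distance $r$.} Given $u\in H^{s,p}_\alpha$, let $F:=Tu$ and $\zeta:=\zeta_F$, so that $\|\zeta\|_{(\sigma)}\lesssim\|F\|$. Define $c$ by
\begin{equation}\label{eq:c}
Mu=d^{-1}\zeta+c\,\psi\,.
\end{equation}
Then $c\psi=NF+J(mMu)$. So $c$ is locally absolutely continuous, and $D(c\psi)=\zeta-mMu$. This means $\psi Dc=(1-m/d)\zeta$. Therefore
\begin{equation}\label{eq:Dc}
|Dc|\lesssim r^{d-2}\mu\,|\zeta|\,,\qquad c(\rho)=\beta^{-1}[F]\,.
\end{equation}

\emph{Case} (i): $\sigma<2-d$. One inclusion is \eqref{eq:Tbounded}. For the other, \eqref{eq:c} and \eqref{eq:Dc} give
\[
\mu|Mu|\lesssim|\zeta|+r^{2-d}\beta^{-1}|[F]|+r^{2-d}\int_r^\rho\tau^{d-2}|\zeta|\,\frac{\ud\tau}\tau\,.
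\]
So $\|\mu Mu\|_{(\sigma)}\lesssim\|F\|$, by \eqref{eq:b2} and \eqref{eq:H2}. Lemma \ref{lem:transfer} with $q=0$ yields $\|u\|\lesssim\|F\|$.

\emph{Case} (ii): $d=3$ and $\sigma=-1$, so that $0<s<1$. By \eqref{eq:mu}, $\|c\|_*\approx\|Dc\|_{(0)}+\|\beta\mu c\|_{(-1)}$. For any locally absolutely continuous $c$,
\begin{equation}\label{eq:cg}
cg=J(m\psi c-gDc)\,,\qquad T(cg)=J(m\beta c-gDc)\,.
\end{equation}
Since $g\lesssim1/r$, Lemma \ref{lem:synthesis}(i) gives $\|T(cg)\|\lesssim\|c\|_*$. Together with \eqref{eq:Tbounded}, this shows that $\Phi+cg\in H^{s,p}_\alpha$, with norm $\lesssim\|\Phi\|+\|c\|_*$.

Conversely, let $u\in H^{s,p}_\alpha$ and take $c$ from \eqref{eq:c}. By \eqref{eq:Dc} and the bound $\beta r\mu\lesssim1$,
\[
|Dc|\lesssim r|\zeta|\,,\qquad\beta\mu|c|\lesssim\mu|[F]|+J|\zeta|\,.
\]
Hence $\|c\|_*\lesssim\|F\|$, by \eqref{eq:b3} and \eqref{eq:H2}. By \eqref{eq:c} and \eqref{eq:cg},
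\[
\Phi:=u-cg=F+J(d^{-1}m\zeta+gDc)\,,
\]
and Lemma \ref{lem:synthesis}(i) gives $\|\Phi\|\lesssim\|F\|$.

\emph{Cases} (iii)--(v): either $\sigma>2-d$, or $d=2$ and $\sigma=0$. Let $u\in H^{s,p}_\alpha$. From \eqref{eq:Dc}, together with \eqref{eq:H1} or \eqref{eq:H3},
\[
\Big\|r^{2-d}\int_0^r|Dc|\,\frac{\ud\tau}\tau\Big\|_{(\sigma)}\lesssim\|F\|\,.
\]
In particular $q:=c(0^+)$ exists at every centre. Put $\Phi:=u-qg$. The function $h$ of \eqref{eq:h} satisfies $\mu h=d^{-1}\mu\zeta+r^{2-d}(c-q)$, so $\|\mu h\|_{(\sigma)}\lesssim\|F\|$. By Lemma \ref{lem:transfer}, $\Phi\in H^{s,p}$ and
\begin{equation}\label{eq:unified}
\|u\|_{H^{s,p}_\alpha}\approx\|\Phi\|+\|\mu\,(M\Phi-\beta q)\|_{(\sigma)}\,.
\end{equation}
The same lemma shows that every function \eqref{eq:dec} for which the right-hand side is finite belongs to $H^{s,p}_\alpha$.

The decomposition is unique. Indeed, $\zeta_{qg}=-\frac d{2\omega}\,q\,r^{2-d}+O(r^2)$ as $r\to0$. Since $\sigma\geqslant2-d$, Lemma \ref{lem:analysis} allows $qg\in H^{s,p}$ only if $q=0$.

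It remains to evaluate the last term of \eqref{eq:unified}. In case (iv) we just insert \eqref{eq:mu}. In case (iii), \eqref{eq:b1} allows us to replace $M\Phi$ by $[\Phi]$. By \eqref{eq:mu} and \eqref{eq:beta},
\[
\int_0^\rho(r^{-\sigma}\mu)^p\,\frac{\ud r}r\approx
\begin{cases}
\beta^{\sigma p}&\text{if }d=3,\ -1<\sigma<0\,,\\
\beta^{1-p}&\text{if }d=2,\ \sigma=0\,.
\end{cases}
\]
In both cases this is $\beta^{(\kappa-1)p}$, which proves (iii).

In case (v), $\Phi$ is continuous and $M\Phi-\Phi(y)=d^{-1}\zeta_\Phi+\int_0^r\zeta_\Phi\frac{\ud\tau}\tau$. By \eqref{eq:H1}, $\|M\Phi-\Phi(y)\|_{(\sigma)}\lesssim\|\Phi\|$. On the other hand $\int_0^\rho(r^{-\sigma}\mu)^p\frac{\ud r}r=\infty$. So the last term of \eqref{eq:unified} is finite if and only if $\Phi(y)=\beta q$ at every centre, and then it is $\lesssim\|\Phi\|$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:one}]
By \eqref{eq:V}, $G_\lambda-g_0$ belongs to $H^{2,p}$. It is therefore H\"older continuous, and its value at the origin is $\beta_0-\alpha-\theta(\lambda)$. With this, (i) and (iii) follow from Theorem \ref{thm:structure}(iii) and (iv).

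In (ii), the condition on $c'$ implies $c(r)=O(|\ln r|)$ as $r\to0$. So the second term of $\|c\|_*$ is automatically finite.

For (iv) choose $\rho_0=(2C_0/\lambda)^{1/2}$. This radius does not depend on $\alpha\geqslant0$, and $\beta_0$ is comparable to $1+\alpha$. Apply Theorem \ref{thm:structure}(iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:higher}]
By the composition law for fractional powers, $(\HH+\lambda)^n$ is an isometry of $H^{s,p}_\alpha$ onto $H^{s_0,p}_\alpha$. The first claim then follows from Theorem \ref{thm:iso}.

Given $v\in H^{s_0,p}_\alpha$, put $u_n:=v$ and $u_j:=(\HH+\lambda)^{-1}u_{j+1}$. By \eqref{eq:standard} and Proposition \ref{prop:res},
\[
u_j=R_\lambda u_{j+1}+\mathcal Gq^{(j)}\,,
\]
where $q^{(j)}$ is the unique solution in $\ell^p(Y)$ of $\Gamma q^{(j)}=(R_\lambda u_{j+1})|_Y$. Iterating down to $u=u_0$ gives the stated formulas.
\end{proof}

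\appendix

\section{Hardy inequalities}

\begin{lemma}
Let $v$ be a family of functions on the intervals $(0,\rho_y)$, and let $a,\sigma\in\R$. Then
\begin{align}
\Big\|r^{-a}\int_0^r\tau^a|v|\,\frac{\ud\tau}\tau\Big\|_{(\sigma)}&\leqslant\frac{\|v\|_{(\sigma)}}{\sigma+a}&&\text{if }\sigma+a>0\,,\label{eq:H1}\\
\Big\|r^{-a}\int_r^\rho\tau^a|v|\,\frac{\ud\tau}\tau\Big\|_{(\sigma)}&\leqslant\frac{\|v\|_{(\sigma)}}{|\sigma+a|}&&\text{if }\sigma+a<0\,,\label{eq:H2}\\
\big\|\mu\,J|v|\big\|_{(0)}+\Big\|\int_0^r\mu|v|\,\frac{\ud\tau}\tau\Big\|_{(0)}&\lesssim\|v\|_{(0)}&&\text{if }d=2\,.\label{eq:H3}
\end{align}
\end{lemma}

\begin{proof}
It suffices to treat one centre. Use the variable $x=\ln(\rho/r)\in(0,\infty)$. Then \eqref{eq:H1} and \eqref{eq:H2} are Young's inequality for the convolution of $r^{-\sigma}|v|$ with a one-sided exponential of rate $|\sigma+a|$. For $d=2$, \eqref{eq:mu} gives $\mu\lesssim1/x$. So \eqref{eq:H3} follows from Hardy's inequality $\|x^{-1}\int_0^xf\|_p\leqslant p'\|f\|_p$ and from its dual $\|\int_x^\infty f(x')\,\ud x'/x'\|_p\leqslant p\|f\|_p$.
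\end{proof}

\end{document}
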